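\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}\newcommand{\HH}{\mathsf H}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{\textbf{Deterministic approximation at subpolynomial cost of the invariant distribution of SDEs driven by multiplicative fractional noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cohen, Panloup and Tindel approximated the stationary regime of a fractional SDE by occupation measures of an Euler scheme and left the accuracy of the method open. We show that the invariant distribution can be computed without simulation, with an error smaller than every inverse power of the cost. The equation is smooth and elliptic, its drift is mean-reverting only at infinity, and the Hurst parameter is any $H\in(1/4,1)$, $H\ne1/2$. Accuracy $\varepsilon$ in total variation costs $\varepsilon^{-o(1)}$ operations, and $\exp(C\log^{2/3}(1/\varepsilon))$ operations if the coefficients are analytic. The procedure solves, by linear least squares, a Poisson equation posed modulo functions of the past of the noise.
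\end{abstract}

\noindent\textit{AMS classification (2020)}: 60G22, 60G10, 60H35, 60L20, 65Y20.

\section{Introduction}

Differential equations driven by a fractional Brownian motion (fBm) are a standard model for systems forced by a noise with memory. We consider, in $\R^d$,
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
where $B$ is a $q$-dimensional fBm with Hurst parameter $H$. Under confinement and ellipticity assumptions, this equation has a unique adapted stationary solution. This is due to Hairer \cite{H} for additive noise, to Hairer and Ohashi \cite{HO} for $H>1/2$, and to Hairer and Pillai \cite{HP} for $H>1/3$. Its marginal $\nu_0$, the invariant distribution, is the object that we want to compute.

For a diffusion, $\nu_0$ solves an elliptic equation on $\R^d$, to which one can apply spectral methods. No such equation is available when $H\neq1/2$, and $\nu_0$ has been approached by simulation. Cohen and Panloup \cite{CP} for additive noise, and Cohen, Panloup and Tindel \cite{CPT} for multiplicative noise with $H>1/2$, proved that occupation measures of the Euler scheme converge. The paper \cite{CPT} ends by asking for error estimates and for a cheaper treatment of the memory. Power rates for occupation measures have since been obtained in the additive case under contraction assumptions (see Pag\`es and Panloup \cite{PP}). Simulation has its limits, however. For $dX=-X\,dt+dB$, the time average of $X$ over $[0,T]$ equals $(B_T+X_0-X_T)/T$, so accuracy $\varepsilon$ requires $T$ of order $\varepsilon^{-1/(1-H)}$. Even an average of independent exact samples costs $\varepsilon^{-2}$.

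We prove that $\nu_0$ can be computed deterministically, to accuracy $\varepsilon$ in total variation, at a cost smaller than every power of $1/\varepsilon$. No convexity or contraction is assumed. The result covers the rough range $1/4<H<1/2$, which was also left open in \cite{CPT}.

It has been known since Carmona and Coutin \cite{CC} that fBm is a functional of an infinite family $Y$ of Ornstein--Uhlenbeck processes, so that $(X,Y)$ is Markov. On a fixed horizon, $O(\log^2(1/\varepsilon))$ of these processes give accuracy $\varepsilon$ (Bayer and Breneis \cite{BB}, improving on Harms \cite{Ha}). But a tensor grid in that dimension has more points than any power of $1/\varepsilon$. There is a second obstacle: $(X,Y)$ relaxes slowly. In the linear example above, $\E[X_t|Y_0]$ is of order $t^{H-1}$, so the usual formula for the solution of the Poisson equation diverges.

We deal with the second obstacle by solving
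\[
f(x)+\LL u(x,y)\simeq g(y),
\]
where $\LL$ approximates the generator of $(X,Y)$ and both $u$ and $g$ are unknown. Since the law of $Y$ is known, $g$ determines $\nu_0(f)$. To solve this equation one only needs the initial \emph{position} to be forgotten, which happens much faster than the relaxation of $Y$. We deal with the first obstacle by proving that $u$ and $g$ are essentially carried by a subpolynomial number of Hermite polynomials in $y$. They are then found by least squares, and the residual bounds the error.

Several ingredients come from other settings. Hermite expansions in auxiliary Ornstein--Uhlenbeck variables are the hierarchical equations of Tanimura and Kubo \cite{TK}, and orthogonal polynomials in the relaxation rate are close to the chain mapping of \cite{CRHP}. Finite-time complexity bounds for a two-level quantum system are given in \cite{VA}. Our count of Hermite polynomials is in the spirit of \cite{VC,BCDM}. Bounding stationary expectations by auxiliary functions is classical for Markov processes \cite{GZ}.

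Finally, we need a faster loss of memory than the published results provide. The rates of \cite{H,FP,DPT} are algebraic, and the faster rates of \cite{PR,LS} require additive noise and a nearly contracting drift. We prove the required estimate by viewing the solution as a Markov chain in a random environment, a point of view developed in \cite{GR}.

\section{Framework and main results}

We first recall the pathwise theory of \eqref{sde} and describe its Markovian structure. We then define the procedure and state the results.

\subsection{FBm and rough paths}

Fix $H\in(1/4,1)\setminus\{1/2\}$ and set
\[
r=\lfloor1/H\rfloor,\qquad \theta=\tfrac12\Big(H+\frac1{r+1}\Big),\qquad \kappa=\min(1-H,\,H-\theta).
\]
Then $1/4<\theta<H$ and $\kappa\le\min(\theta,(r+1)\theta-1)$. A \emph{driver} is a weakly geometric $\theta$-H\"older rough path $w$ in $\R^q$. Its iterated integrals are denoted by $w^I_{s,t}$, for words $I$ of length $|I|\le r$, with $w^\emptyset=1$. When $H>1/2$, a driver is just a H\"older path. For an interval $J$ and an absolutely continuous path $h$, put
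\[
\|w\|_J=\max_{1\le|I|\le r}\ \sup_{s<t\text{ in }J}\frac{|w^I_{s,t}|^{1/|I|}}{(t-s)^\theta},\qquad
\|w\|=\|w\|_{[0,1]},\qquad
|h|_\theta=\sup_{0\le s<t\le1}\frac{\int_s^t|\dot h|}{(t-s)^\theta}.
\]
We use the following standard facts (\cite{CQ} and \cite[Chapters 9--11 and 15]{FV}).

\smallskip\noindent\textbf{(F1)} The lifts of the dyadic piecewise linear interpolations of $B$ converge a.s.\ to a driver, still denoted by $B$, and $\|B\|$ has Gaussian tails. A driver can be translated by $h$, and $\|w+h\|\le C(\|w\|+|h|_\theta)$.

\smallskip\noindent\textbf{(F2)} Let $U_0$ and $U$ be bounded with all their derivatives, and let $\|w\|\le1$ and $|h_i|_\theta\le1$. The solution at time $t\le1$ of
\begin{equation}\label{chart}
dX=z_{-1}U_0(X)\,dt+U(X)\,d(z_0w+z_1h_1+\dots+z_ph_p)
\end{equation}
is a smooth function of $(X_0,z)$. On bounded sets of $z$, each of its derivatives is bounded uniformly in $t,w,h_i$, in terms of the bounds on $U_0,U$ and their derivatives.

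\smallskip
Fact (F2) is the smoothness of the flow, applied with $z$ as additional constant coordinates. Every random driver below is a translate of $B$ by an absolutely continuous path. It is therefore the limit of its own interpolations, and so a measurable function of its underlying path.

\subsection{Differential equations driven by fBm}

The next two assumptions are in force throughout. The second is the Lyapunov condition of \cite{CPT}.

\smallskip\noindent$\mathbf{(E)}$ The maps $b,\sigma$ are smooth and their derivatives of every positive order are bounded. Moreover $\sigma$ is bounded and $\sigma\sigma^*\ge c\,\mathrm{Id}$ for some $c>0$.

\smallskip\noindent$\mathbf{(C)}$ There is $V\in\mathcal C^2(\R^d)$ with bounded Hessian such that $V\ge c(1+|x|^2)$, $|\nabla V|\le C\sqrt V$ and $\langle\nabla V,b\rangle\le\beta_0-\alpha_0V$, with $\alpha_0>0$.

\smallskip\noindent For the sharper bound we also use:

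\smallskip\noindent$\mathbf{(A)}$ The maps $b,\sigma$ extend holomorphically to a strip $\{|\mathrm{Im}\,x|<c\}$ on which $Db$ and $\sigma$ are bounded.

\smallskip
The equation $dX=-X\,dt+(4+\cos X)\,dB$ simulated in \cite{CPT} satisfies all three.

We write $\Phi_t(x,w)$ for the solution started at $x$ and driven by $w$. It is global by Lemma \ref{lyap}. We set $\sigma^+=\sigma^*(\sigma\sigma^*)^{-1}$. The columns $\sigma_l$ of $\sigma$ act as first order differential operators, and $\sigma_I=\sigma_{l_1}\cdots\sigma_{l_p}$ for $I=(l_1,\dots,l_p)$. Canonical basis vectors are denoted by $\mathbf e_l$. Finally $Q_R=[-R,R]^d$, and $\|f\|_{\mathcal C^m}$ is the largest supremum norm of a partial derivative of order at most $m$.

\subsection{Markovian structure and invariant distribution}

On $(0,\infty)$ let
\[
\mu(d\lambda)=\frac{H|2H-1|}{\Gamma(2-2H)}\lambda^{1-2H}d\lambda .
\]
Let $\W=(\W^1,\dots,\W^q)$ be independent white noises on $\R\times(0,\infty)$ with intensity $ds\,\mu(d\lambda)$. Let $\mathcal F_t$ be generated by their restriction to $\{s<t\}$. The kernels $\mathsf k_t(s,\lambda)=\sqrt{2\lambda}\,e^{-\lambda(t-s)}\mathbf 1_{s<t}$ satisfy $\int\mathsf k_t\mathsf k_{t'}\,ds=e^{-\lambda|t-t'|}$. A computation of variances then shows that
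\[
B^l_t=\W^l\Big(\int_0^t\mathsf k_u\,du\Big)\ \text{ if }H>\tfrac12,\qquad
B^l_t=\W^l\Big(\frac{\mathsf k_0-\mathsf k_t}{\lambda}\Big)\ \text{ if }H<\tfrac12
\]
defines a standard fBm. We always use this realization.

Let $(p_j)_{j\ge0}$ be the orthonormal polynomials of $\mu$ on $[1,2]$. The functions
\[
e_{ij}(\lambda)=2^{-i(1-H)}p_j(2^{-i}\lambda)\mathbf 1_{[2^i,2^{i+1})}(\lambda),\qquad i\in\Z,\ j\ge0,
\]
form an orthonormal basis of $L^2(\mu)$. The letter $a$ always stands for a triple $(i,j,l)$ with $1\le l\le q$. Set $Y^a_t=\W^l(\mathsf k_te_{ij})$. Then $Y=(Y^a)_a$ is a stationary Markov process, and the law $\mathcal N$ of $Y_t$ is a product of standard Gaussian laws. We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal N)$ or of $L^p(\PP)$.

For $s<0\le t$ we have $\mathsf k_t=e^{-\lambda t}\mathsf k_0$. Hence, in both ranges of $H$,
\begin{equation}\label{dec}
B=M(Y_0)+Z\ \text{ on }\R_+,\qquad M(y)=\sum_ay_ah_a,\qquad
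h_a(t)=\mathbf e_l\int\frac{1-e^{-\lambda t}}\lambda\,e_{ij}\,d\mu,
\end{equation}
where $Z$ depends only on the restriction of $\W$ to $\{s>0\}$. Lemma \ref{modes} shows that the series converges absolutely for $\mathcal N$-a.e.\ $y$. We consider only such $y$. For bounded measurable $f$ define
\[
v_t(x,y)=\E f\big(\Phi_t(x,Z+M(y))\big).
\]

An initial condition $X_0$ is \emph{admissible} if $\sigma(X_0)\vee\mathcal F_0$ is independent of the restriction of $\W$ to $\{s>0\}$. In that case $(X,Y)$ is Markov and $\E[f(X_t)|X_0,\mathcal F_0]=v_t(X_0,Y_0)$. An adapted solution in the sense of \cite{HO,CPT} becomes admissible once $\W$ is adjoined conditionally independently of $X_0$ given $B$.

\begin{prop}\label{inv}
There is a probability $\nu_0$ such that the law of $X_t$ tends to $\nu_0$ in total variation for every admissible initial condition. In particular, $\nu_0$ is the marginal of every adapted stationary solution. It has a smooth density $\varrho$.
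\end{prop}

This is known in the settings of \cite{DPT} (convergence) and \cite{LPS} (smoothness, for additive noise). A proof under our assumptions is given in the appendix.

\subsection{The procedure and its convergence}

The procedure has two integer parameters, $n\ge1$ and $k\ge d$. Set
\[
L=nk,\qquad N=2^n,\qquad R=L^4,\qquad\gamma=2^{-c_0L},
\]
where $c_0\in(0,1)$ depends only on $H$ and is fixed in \eqref{c0}. Let $\HH_\alpha$ be the orthonormal Hermite polynomials of $\mathcal N$, indexed by finitely supported multi-indices, and let
\[
\mathcal A=\Big\{\alpha:\ \sum_a\big(1+j+|i|\mathbf 1_{|i|>n}\big)\alpha_a\le L\Big\},\qquad
\mathcal P=\mathrm{span}\{\HH_\alpha:\alpha\in\mathcal A\}.
\]
Let $\mathcal V$ be the space of real functions of the form
\[
u(x,y)=\sum_{\xi\in\Z^d,\ |\xi|_\infty\le N}u_\xi(y)e^{\ii\xi\cdot x/R},
\]
with $u_\xi$ in the complexification of $\mathcal P$. We set $|u|^2=\sum_\xi\|u_\xi\|_2^2$.

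With $P_I\phi(y)=\E[B^I_{0,\gamma}\,\phi(Y_\gamma)\,|\,Y_0=y]$, which acts on the variable $y$, define
\[
\LL u=\frac1\gamma\Big(\sum_{|I|\le r}P_I\sigma_Iu-u\Big)+P_\emptyset(b\cdot\nabla_xu).
\]
For $H>1/2$, this comes from a first order expansion of one Euler step of size $\gamma$. Given $f$, we minimize over $(u,g)\in\mathcal V\times\mathcal P$ the strictly convex quadratic function
\begin{equation}\label{J}
J(u,g)=\sum_{x\in Q_R\cap N^{-2}\Z^d}\big\|f(x)+\LL u(x,\cdot)-g\big\|_2^2+\gamma^{2\kappa}|u|^2 .
\end{equation}
The output $\nu_{n,k}(f)$ is the constant Hermite coefficient $\int g\,d\mathcal N$ of the minimizer. It is linear in $f$. The approximate density is
\[
\varrho_{n,k}(x)=\frac{\mathbf 1_{Q_{\pi R}}(x)}{(2\pi R)^d}\sum_{|\xi|_\infty\le N'}\nu_{n,k}\big(e^{-\ii\xi\cdot(\cdot)/R}\big)\,e^{\ii\xi\cdot x/R},\qquad N'=\lceil N^{\kappa c_0/12}\rceil .
\]

The \emph{cost} is the number of arithmetic operations and comparisons on real numbers, plus the number of evaluations of elementary functions, of $f$ and $b$, and of $\sigma$ and its derivatives of order less than $r$. It includes the computation of all the Gaussian integrals in \eqref{J}. Here is the main result.

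\begin{theorem}\label{main}
Let $H\in(1/4,1)\setminus\{1/2\}$ and assume $\mathbf{(E)}$ and $\mathbf{(C)}$.

\noindent(i) For every $\delta>0$ there is $C_\delta$ such that, for every $\varepsilon\in(0,1/2)$, a suitable choice of $(n,k)$ gives
\[
\|\varrho_{n,k}-\varrho\|_{L^1(\R^d)}\le\varepsilon\qquad\text{at cost at most }C_\delta\,\varepsilon^{-\delta}.
\]
(ii) If $\mathbf{(A)}$ also holds, the same accuracy is reached at cost at most $\exp\big(C(\log1/\varepsilon)^{2/3}\big)$.
\end{theorem}

It follows from a more precise statement. Constants $c,C>0$ may depend on the equation and change from line to line. A constant written $C_m$ or $C_k$ may also depend on its integer index. \emph{Under $\mathbf{(A)}$, each statement includes the claim that $C_m\le(Cm)^{Cm}$.}

\begin{theorem}\label{precise}
There is $L_0$ such that, for $L\ge L_0$ and $f\in\mathcal C_b^\infty(\R^d)$,
\begin{align}
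|\nu_{n,k}(f)-\nu_0(f)|&\le C_kL^{Ck}N^C\,\gamma^{\kappa}\,\|f\|_{\mathcal C^{6k}},\label{errf}\\
\|\varrho_{n,k}-\varrho\|_{L^1}&\le C_kL^{Ck}N^C\,\gamma^{\kappa/12}.\label{errp}
\end{align}
Both $\nu_{n,k}(f)$ and the coefficients of $\varrho_{n,k}$ can be computed within these errors at cost at most $\exp\big(C(\sqrt{nL}+L^{2/3})\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a large $k$ and let $n\to\infty$. The error in \eqref{errp} is $O(2^{-cL})$ with $c$ independent of $k$, and the cost is $O(e^{CL/\sqrt k})$. This gives (i) with $\delta=C/\sqrt k$. For (ii), take $k=n^2$, so that $L=n^3$. The error is at most $\exp(CL^{2/3}\log L-cL)$ and the cost is at most $\exp(CL^{2/3})$.
\end{proof}

\begin{remark}
The procedure uses neither $V$ nor a mixing time. The step $\gamma$ is a positive power of $\varepsilon$, but the dynamics is never iterated, so a small step is not expensive. Proposition \ref{post} also bounds the error in terms of the computed minimum of $J$.
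\end{remark}

\begin{remark}
These are asymptotic results for a fixed equation in fixed dimension. We have not optimized the constants, and we report no numerical experiment. The results concern the marginal $\nu_0$, whereas the convergence theorem of \cite{CPT} also holds on path space.
\end{remark}

The proof of Theorem \ref{precise} occupies the next four sections. In Section \ref{s3} we show that $v_t$ is well approximated in $\mathcal P$, with constants polynomial in time. In Section \ref{s4} we show that $v_t$ quickly ceases to depend on $x$. Section \ref{s5} identifies the output of the procedure, and Section \ref{s6} counts operations.

\section{Control of $v_t$ in a finite horizon}\label{s3}

Derivatives of the flow may grow exponentially in time. The point of the next proposition is that those of $v_t$ do not. Let $\Pi$ be the orthogonal projection of $L^2(\mathcal N)$ onto $\mathcal P$.

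\begin{prop}\label{reg}
Let $T\ge1$, $t\in[0,T]$, $x\in\R^d$ and $f\in\mathcal C_b^\infty$.

\noindent(i) If $|\beta|+|\beta'|\le m$, then
\[
\|\partial_x^{\beta'}\partial_y^\beta v_t(x,\cdot)\|_2\le C_m(T+|x|)^{Cm}\|f\|_{\mathcal C^{2m}}\prod_a2^{-(j+\kappa|i|)\beta_a}.
\]
(ii) $\|(1-\Pi)v_t(x,\cdot)\|_2\le C_k(T+|x|)^{Ck}\,\gamma^2\,\|f\|_{\mathcal C^{2k}}$.
\end{prop}

The proof is in Subsection \ref{s32}, after two pathwise lemmas and two Gaussian lemmas.

\subsection{Technical lemmas}

Let $X=\Phi(x,w)$, $K\ge\|w\|$ and $\tau\le1$. The process $t\mapsto X_{\tau t}-x$ solves an equation of the form \eqref{chart}, with
\begin{equation}\label{local}
U_0=\frac{b(x+\cdot)}{1+|x|},\qquad U=\sigma(x+\cdot),\qquad z_{-1}=\tau(1+|x|),\qquad z_0=\tau^\theta K.
\end{equation}
After a cutoff outside the unit ball, $U_0$ and $U$ satisfy (F2) uniformly in $x$. When the initial point and the parameters in \eqref{chart} are smaller than a constant $c$, the solution stays in the unit ball by (F2), and the cutoff has no effect. We call this the \emph{local form} of the equation.

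\begin{lemma}\label{taylor}
If $z_{-1},z_0\le c$ in \eqref{local}, then $\sup_{t\le\tau}|X_t-x|\le1$ and
\[
\Big|\phi(X_\tau)-\tau\, b\cdot\nabla\phi(x)-\sum_{|I|\le r}w^I_{0,\tau}\,\sigma_I\phi(x)\Big|\le C\|\phi\|_{\mathcal C^{r+1}}\big(z_{-1}^2+z_{-1}z_0+z_0^{r+1}\big).
\]
\end{lemma}

\begin{proof}
Apply Taylor's formula in $(z_{-1},z_0)$ to the local form and use (F2). The Taylor coefficients are identified by Picard iteration for smooth drivers, and by approximation in general.
\end{proof}

The next lemma is a version of the Lyapunov estimates of \cite{CPT,DPT}. Put $W=V^{\theta/2}$.

\begin{lemma}\label{lyap}
Solutions are global. There is $\rho\in(0,1)$ such that, with $K=1+\|w\|$,
\[
\sup_{t\le1}W(X_t)\le W(x)+CK,\qquad W(X_1)\le\rho W(x)+CK.
\]
For the solution of \eqref{sde} started at $0$ and every $s\ge1$,
\begin{equation}\label{tail}
\sup_{t\ge0}\PP(|X_t|>s)\le Ce^{-c\sqrt s}.
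\end{equation}
\end{lemma}

\begin{proof}
Take $\tau=c_*\min((1+|x|)^{-1},K^{-1/\theta})$ with $c_*\le1/2$ small. Lemma \ref{taylor} gives $|X_\tau-x-\tau b(x)|\le C(z_0+z_{-1}^2)$. Writing $V$ for $V(x)$, we obtain
\[
V(X_\tau)\le V+\tau(\beta_0-\alpha_0V)+Cc_*\tau V+C(\sqrt V\tau^\theta K+1).
\]
Fix $c_*$ so that $Cc_*\le\alpha_0/4$. Since $1/\tau\le C(\sqrt V+K^{1/\theta})$, the last term is at most $C\tau(V^{1-\theta/2}K+\sqrt VK^{1/\theta})$. By Young's inequality,
\[
V(X_\tau)\le(1-\alpha_0\tau/2)V+C\tau K^{2/\theta}.
\]
Repeat this from the new position. At the successive times $s\le1$ so obtained, $V(X_s)\le e^{-\alpha_0s/2}V(x)+CK^{2/\theta}$. In particular the steps are bounded below. Each step lasts at most $1/2$ and moves $X$ by at most $1$. Since $\sqrt V$ is Lipschitz, the two bounds on $W$ follow.

For the solution started at $0$, they give $W(X_t)\le C\sum_{p\ge0}\rho^p(1+\|B\|_{[t-p-1,t-p]})$. This variable has Gaussian tails uniformly in $t$. As $W(x)\ge c|x|^\theta$ and $2\theta>1/2$, \eqref{tail} follows.
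\end{proof}

For a path $h$ with $h(0)=0$ and $\dot h,\ddot h\in L^1(\R_+)$, put
\[
[h]^2=C_H\int_0^\infty\omega^{2H-1}\Big|\int_0^\infty e^{\ii\omega t}\dot h(t)\,dt\Big|^2d\omega,
\]
where $C_H$ is a large constant depending only on $H$. An integration by parts shows that $[h]\le C(\|\dot h\|_{L^1}+\|\ddot h\|_{L^1})$.

\begin{lemma}\label{split}
Suppose that $[\sum_{i\le p}z_ig_i]\le|z|$ for all $z\in\R^p$. On an extension of the probability space,
\[
Z=Z'+\sum_{i\le p}\eta_ig_i,
\]
where $\eta$ is a standard Gaussian vector and $\eta$, $Z'$ and $\sigma(X_0)\vee\mathcal F_0$ are independent, for any given admissible $X_0$.
\end{lemma}

\begin{proof}
The covariance of each coordinate of $M(Y_0)$ is $\frac12|(t+s)^{2H}-t^{2H}-s^{2H}|$. By \eqref{dec}, $Z$ therefore has the law of $(B_t+B_{-t})/\sqrt2$ if $H>1/2$, and of $(B_t-B_{-t})/\sqrt2$ if $H<1/2$. In the spectral representation of fBm these are multiples of
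\[
\int_0^\infty\frac{1-\cos\omega t}{\omega^{H+1/2}}\,d\mathsf w_\omega\qquad\text{and}\qquad\int_0^\infty\frac{\sin\omega t}{\omega^{H+1/2}}\,d\mathsf w_\omega,
\]
where $\mathsf w$ is a Brownian motion. By inversion of the sine or cosine transform of $\dot h$, the path $h$ belongs to the Cameron--Martin space of $Z$, with norm at most $[h]$.

Let $\zeta_i$ be the linear functional of $Z$ with $\E[\zeta_iZ_t]=g_i(t)$. By assumption, the covariance matrix $\Sigma$ of $\zeta$ is at most $\mathrm{Id}$. Set $\eta=\zeta+(\mathrm{Id}-\Sigma)^{1/2}\eta'$, with $\eta'$ an independent standard Gaussian vector. Then $\eta$ is standard and uncorrelated with $Z-\sum\eta_ig_i$.
\end{proof}

Put $\|h\|_*=|h|_\theta+\sup_{t>0}(1\wedge t^2)(|\dot h(t)|+|\ddot h(t)|)$.

\begin{lemma}\label{modes}
We have $\|h_a\|_*\le C2^{-j-\kappa|i|}$. For finitely supported $y$,
\[
\Big[\sum_ay_ah_a\Big]^2\le C'\sum_a2^{-j}y_a^2,
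\]
where $C'$ depends only on $H$.
\end{lemma}

\begin{proof}
By scaling, $\dot h_a(t)=2^{i(1-H)}E_j(2^it)\mathbf e_l$ with $E_j(t)=\int_1^2e^{-\lambda t}p_j\,d\mu$. The polynomial $p_j$ is orthogonal to polynomials of lower degree. Subtract from $e^{-\lambda t}$ and from $\lambda e^{-\lambda t}$ their Taylor polynomials at $\lambda=3/2$, and use Cauchy's estimates on $|\lambda-3/2|\le1$. This gives
\[
|E_j(t)|+|E_j'(t)|\le C2^{-j}e^{-t/2}.
\]
For $i\le0$ it follows that $\|h_a\|_*\le C2^{-j+i(1-H)}$. For $i>0$ it follows that
\[
\int_s^t|\dot h_a|\le C2^{-j-iH}\min(1,2^i(t-s)),\qquad t^2(|\dot h_a|+|\ddot h_a|)\le C2^{-j-iH},
\]
so $\|h_a\|_*\le C2^{-j-i(H-\theta)}$. This proves the first claim.

Next, $\omega^H|\int_0^\infty e^{\ii\omega t}\dot h_a\,dt|\le C2^{-j}\phi(2^{-i}\omega)$ with $\phi(s)=s^H/(1+s)$. The sum $\sum_{i,j}2^{-j}\phi(2^{-i}\omega)$ is bounded in $\omega$, and different values of $l$ give orthogonal vectors. By the Cauchy--Schwarz inequality,
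\[
\Big[\sum_ay_ah_a\Big]^2\le C\sum_a2^{-j}y_a^2\int_0^\infty\phi(2^{-i}\omega)\frac{d\omega}\omega .
\]
The integral is finite and does not depend on $i$.
\end{proof}

In particular, $|M(Y_0)|_\theta$ has Gaussian tails, and so does $\|Z\|$ by (F1).

\subsection{Proof of Proposition \ref{reg}}\label{s32}

All cutoff functions below are rescalings of fixed functions whose derivatives of order $m$ are bounded by $(Cm)^{2m}$.

\smallskip\noindent\textit{Step 1: Localization along a line.}
Fix $x$ and $y$, write $M=M(y)$, and take a vector $e$ with $|e|\le1$ and a path $h$ with $\|h\|_*\le1$. We study
\[
\psi(z)=\E f\big(\Phi_t(x+ze,\,Z+M+zh)\big),\qquad|z|\le c.
\]
Let $\Lambda\ge\Lambda_0:=C(T+|x|+|M|_\theta)$ and $\tau=(c/\Lambda)^{1/\theta}$.

Let $\bar h$ vanish at $0$ and have derivative $\chi\dot h$, where $0\le\chi\le1$ is a cutoff equal to $1$ on $[\tau,T]$ and supported in $[\tau/2,T+1]$. For $1\le i\le d$, let $\varphi_i(u)=\chi_0(u/\tau)\sigma^+(x)\mathbf e_i$, where $\chi_0$ increases smoothly from $0$ to $1$ on $[0,1]$. The norms $[\,\cdot\,]$ and $|\cdot|_\theta$ of these $d+1$ paths are at most $\Lambda^C$. By Lemma \ref{split}, for a suitable $s=\Lambda^{-C}\le1/\Lambda$,
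\[
Z=Z'+\eta_0\bar h+\sum_{i=1}^d\eta_i\varphi_i,\qquad \|Z'+M\|\le C(\|Z\|+|M|_\theta+|\eta|/s),
\]
where $\eta$ is centered Gaussian with covariance $s^2\mathrm{Id}$ and is independent of $Z'$.

Define $\psi_\Lambda$ like $\psi$, with the extra factor $\mathbf 1_{\{\|Z'+M\|\le\Lambda\}}\chi_1(\eta)$ in the expectation. Here $\chi_1$ is a cutoff supported in $\{|\eta|\le c\}$ and equal to $1$ on $\{|\eta|\le c/2\}$. The Gaussian tails give
\begin{equation}\label{bad}
|\psi-\psi_\Lambda|\le Ce^{-c\Lambda^2}\|f\|_\infty .
\end{equation}

\noindent\textit{Step 2: Integration by parts.}
We claim that
\begin{equation}\label{good}
\|\psi_\Lambda\|_{\mathcal C^m}\le C_m\Lambda^{Cm}\|f\|_{\mathcal C^m}.
\end{equation}
Condition on $Z'$, with $\|Z'+M\|\le\Lambda$. On $[0,\tau]$ the local form applies with small parameters. Hence the derivatives of order $m$ of the solution in $(z,\eta)$ are bounded by $C_m$. This proves \eqref{good} when $t\le\tau$.

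Let $t>\tau$. On $[\tau,t]$ the driver has the increments of $Z'+M+(z+\eta_0)h$. So $f(X_t)=\Xi(\Psi(z,\eta))$, where $\Psi=(z+\eta_0,X_\tau)$ and $\Xi$ is a smooth function bounded by $\|f\|_\infty$.

When all parameters of the local form vanish, the derivative of $X_\tau$ in $(\eta_1,\dots,\eta_d)$ is $\sigma(x)\sigma^+(x)=\mathrm{Id}$. For $c$ small it thus stays within $1/2$ of $\mathrm{Id}$. The block triangular matrix $\partial_\eta\Psi$ then has a bounded inverse. With $A=(\partial_\eta\Psi)^{-1}\partial_z\Psi$ we have $\partial_z(\Xi\circ\Psi)=A\cdot\nabla_\eta(\Xi\circ\Psi)$. If $\mathsf p$ denotes the product of $\chi_1$ and the density of $\eta$, then
\[
\frac{d^m}{dz^m}\int\Xi(\Psi)\,\mathsf p\,d\eta=\int\Xi(\Psi)\,\mathcal D^m\mathsf p\,d\eta,\qquad
\mathcal D\phi=\partial_z\phi-\mathrm{div}_\eta(A\phi).
\]
Since $\|\mathcal D^m\mathsf p\|_{L^1}\le C_ms^{-m}$, we get \eqref{good}.

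Suppose that $\mathbf{(A)}$ holds. Then the local form makes sense in $\mathbb C^d$ for small complex parameters, and by (F2) its solution stays in a fixed ball inside the strip. It is holomorphic in the parameters, because this is true for smooth drivers and passes to the limit. Cauchy's estimates bound the derivatives of order $m$ of the solution and of $A$ by $C^{m+1}m!$. Each expression used above is a sum of at most $(Cm)^{Cm}$ products of $O(m)$ derivatives of total order $O(m)$. Hence $C_m\le(Cm)^{Cm}$.

\smallskip\noindent\textit{Step 3: Proof of (i).}
On a fixed interval, the Landau--Kolmogorov inequality reads
\[
\|F\|_{\mathcal C^m}\le(Cm)^{Cm}\|F\|_\infty^{1/2}\|F\|_{\mathcal C^{2m}}^{1/2}.
\]
Apply it to $F=\psi_{2\Lambda}-\psi_\Lambda$ and sum over $\Lambda=2^p\Lambda_0$, $p\ge0$. By \eqref{bad} and \eqref{good}, $\psi$ is smooth and
\[
\|\psi\|_{\mathcal C^m}\le C_m\Lambda_0^{Cm}\|f\|_{\mathcal C^{2m}}.
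\]
Now let $x$ and finitely many coordinates $y_a$ vary. The function $v_t$ is continuous in these variables, and we have just bounded its derivatives along every line, locally uniformly. The polarization identity, applied in the sense of distributions, bounds all mixed derivatives at the price of a factor $m^m/m!$. So $v_t$ is smooth in these variables, and each derivative in $y_a$ contributes a factor $\|h_a\|_*$. Lemma \ref{modes} and the Gaussian tails of $|M(Y_0)|_\theta$ give (i).

\smallskip\noindent\textit{Step 4: Geometric decay of the Hermite coefficients.}
Let $\hat v_\alpha$ be the Hermite coefficients of $v_t(x,\cdot)$. Put $c_a=C'2^{-j}$ and $s_a=c_a/(1+c_a)$. Then $s_a\le2^{-c_1(1+j)}$ for some $c_1=c_1(H)>0$.

Fix a finite set $\mathbb F$ of indices $a$. By Lemma \ref{modes}, Lemma \ref{split} applies to the paths $h_a/\sqrt{c_a}$, $a\in\mathbb F$. Therefore
\[
B=\sum_{a\in\mathbb F}s_a^{-1/2}\tilde Y^ah_a+B',\qquad \tilde Y^a=\sqrt{s_a}\,\big(Y_0^a+\eta_a/\sqrt{c_a}\big),
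\]
where $B'$ is independent of $(Y^a_0,\eta_a)_{a\in\mathbb F}$. The $\tilde Y^a$ are independent standard Gaussian variables, and $\tilde Y^a$ has correlation $\sqrt{s_a}$ with $Y_0^a$. The variable $f(X_t)$ is a function of $(\tilde Y,B')$. For $\alpha$ supported in $\mathbb F$, Mehler's formula thus gives
\[
\hat v_\alpha=\E[f(X_t)\HH_\alpha(Y_0)]=\Big(\prod_as_a^{\alpha_a/2}\Big)\,\E[f(X_t)\HH_\alpha(\tilde Y)].
\]
Apply Bessel's inequality and let $\mathbb F$ increase. We obtain, uniformly in $t$ and $x$,
\begin{equation}\label{geom}
\sum_\alpha2^{\,c_1\sum_a(1+j)\alpha_a}\,\hat v_\alpha^2\le\|f\|_\infty^2 .
\end{equation}

\noindent\textit{Step 5: Proof of (ii).}
We fix
\begin{equation}\label{c0}
c_0=\min(c_1,\kappa)/8 .
\end{equation}
If $\alpha\notin\mathcal A$, then $\sum_a(1+j)\alpha_a>L/2$ or $\sum_{a:|i|>n}|i|\alpha_a>L/2$. By \eqref{geom}, the indices of the first kind contribute at most $\gamma^4\|f\|_\infty^2$ to $\sum\hat v_\alpha^2$.

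For an index of the second kind there is $\beta\le\alpha$ with $|\beta|\le k$ and $\sum_a|i|\beta_a>L/2$. Indeed, take the restriction of $\alpha$ to $\{|i|>n\}$, and keep only $k$ of its units if it has more. Gaussian integration by parts and (i) give
\[
\sum_{\alpha\ge\beta}\hat v_\alpha^2\le\|\partial_y^\beta v_t(x,\cdot)\|_2^2\le C_k(T+|x|)^{Ck}\|f\|^2_{\mathcal C^{2k}}\,2^{-\kappa L/2}\prod_a2^{-(2j+\kappa|i|)\beta_a}.
\]
The last product has sum at most $C^k$ over $|\beta|\le k$, and $2^{-\kappa L/2}\le\gamma^4$. This proves (ii). \qed

\section{Loss of memory of the initial position}\label{s4}

We now compare two solutions which share the same past of the noise.

\begin{prop}\label{forget}
For every integer $S\ge1$ there is $T\in[1,CS^C]$ such that, for all $t\ge T$, all admissible $X_0$ and all bounded measurable $f$,
\[
\E\,|v_t(X_0,Y_0)-v_t(0,Y_0)|\le C\|f\|_\infty\big(e^{-cS}+\PP(X_0\notin Q_S)\big).
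\]
\end{prop}

We will extract from the noise $S$ independent and widely spaced impulses. Set $\ell=\lceil CS^{2+1/(2-2H)}\rceil$ with $C$ large, $t_p=p\ell$ and $T=t_S$. An \emph{impulse} is a path $\varphi$ which vanishes on $\R_-$ and satisfies $\dot\varphi\in\mathcal C_c^\infty((0,1),\R^q)$.

\begin{lemma}\label{sparse}
(i) $\E\exp\big(\sum_{p<S}\|B\|_{[t_p,t_p+1]}\big)\le C^S$.

\noindent(ii) For every impulse $\varphi$, we have $[\sum_{p<S}z_p\varphi(\cdot-t_p)]\le C_\varphi|z|$, with $C_\varphi$ independent of $S$.
\end{lemma}

\begin{proof}
(i) We first bound correlations, as in \cite{NS}. Let $\phi$ be a step function supported in a unit interval, and set $B(\phi)=\int\phi\,dB^1$. Its variance is $c\int|\hat\phi|^2|\omega|^{1-2H}d\omega$. Let $g$ be $\mathcal C^1$ on the interval, and extend it with compact support. The Cauchy--Schwarz inequality in Fourier variables gives $|\int\phi g|\le C\|B(\phi)\|_2\|g\|_{\mathcal C^1}$.

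For disjoint supports, $\E B(\phi)B(\phi')=H(2H-1)\iint\phi(s)\phi'(t)|t-s|^{2H-2}ds\,dt$. Apply the preceding bound in each variable. Linear functionals of the increments on two different intervals $[t_p,t_p+1]$ then have correlation at most $C\ell^{2H-2}\le1/S$. So the joint covariance of these $S$ blocks is at most twice its block diagonal part.

For jointly Gaussian centered vectors $G_p$ with this property, and nonnegative functions $F_p$, \cite[Theorem 1(i)]{CDP} states that $\E\prod F_p(G_p)\le\prod\|F_p(G_p)\|_2$. This extends to functions of countably many increments by martingale convergence and Fatou's lemma. Take $F_p=\exp\|B\|_{[t_p,t_p+1]}$ and use (F1).

(ii) We must integrate $|\sum z_pe^{\ii p\ell\omega}|^2$ against $\omega^{2H-1}|\hat{\dot\varphi}(\omega)|^2$. The first period $[0,2\pi/\ell]$ contributes at most $C_\varphi S\ell^{-2H}|z|^2\le C_\varphi|z|^2$. On each later period the trigonometric factor has mean $|z|^2$. The weight is bounded by $C_\varphi\min(\omega^{-1/2},\omega^{-2})$, which is decreasing and integrable. Summing over periods gives the claim.
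\end{proof}

\begin{lemma}\label{doeblin}
For every $K$ there are impulses $\varphi_1,\dots,\varphi_m$ with the following property. For every $s>0$ there is $\delta>0$ such that, if $\|w\|$, $W(x)$ and $W(x')$ are at most $K$ and $\eta$ is standard Gaussian, then the laws of
\[
\Phi_1\Big(x,\,w+s\sum_i\eta_i\varphi_i\Big)\quad\text{and}\quad\Phi_1\Big(x',\,w+s\sum_i\eta_i\varphi_i\Big)
\]
dominate a common measure of mass $\delta$.
\end{lemma}

\begin{proof}
Consider first the ordinary equation $dX=\sigma(X)d\varphi$. Given $x_*$, join it to $0$ by a smooth path $\mathsf x$ whose derivative is supported in $(0,1/2)$. The impulse $\varphi_*$ with $\dot\varphi_*=\sigma^+(\mathsf x)\dot{\mathsf x}$ steers $x_*$ to $0$. For $i\le d$ let $\varphi_i=\chi\,\sigma^+(0)\mathbf e_i$, where $\chi$ rises from $0$ to $1$ inside $(1/2,1)$. The endpoint for the control $\varphi_*+\sum_{i\le d}z_i\varphi_i$ has value $0$ and derivative $\mathrm{Id}$ at $z=0$.

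By (F2) and the inverse function theorem, this endpoint map sends a small ball diffeomorphically, with bounded Jacobian, onto a set containing a fixed ball around $0$. This persists, uniformly, under small changes of the initial point and of the coefficient of $\varphi_*$. Cover the compact set $\{W\le K\}$ by finitely many such neighborhoods and collect the corresponding impulses. By (F2) again, the property persists if the other impulses have small coefficients, and if a small multiple of $b$ and a driver of small norm are added.

Now compress all the impulses in time into $[0,\tau]$. On that scale the drift is $\tau b$ and $w$ has norm at most $\tau^\theta K$. Both are small for a suitable $\tau=\tau(K)$. The density of $s\eta$ is bounded below on compact sets. So the two laws at time $\tau$ dominate a fixed multiple of Lebesgue measure on a ball around $0$. After time $\tau$, the same deterministic map acts on both.
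\end{proof}

\begin{proof}[Proof of Proposition \ref{forget}]
Replacing $X_0$ by $0$ outside $Q_S$, we may assume $X_0\in Q_S$. Let $K$ be a constant to be chosen, and take the impulses of Lemma \ref{doeblin}. By Lemmas \ref{sparse}(ii) and \ref{split}, for some $s>0$ independent of $S$,
\[
B=G+s\sum_{p<S}\sum_{i\le m}\eta_{p,i}\,\varphi_i(\cdot-t_p),\qquad s\sum_i|\varphi_i|_\theta\le1,
\]
where the $\eta_{p,i}$ are independent standard Gaussian variables, independent of $\mathcal G=\sigma(X_0,Y_0,G)$.

By Lemma \ref{lyap},
\[
\sum_{p<S}W(X_{t_p})\le C(S+\Sigma),\qquad \Sigma=\sum_{u\ge1}\rho^u\sum_{p<S}\|B\|_{[t_p-u,\,t_p-u+1]}.
\]
Jensen's inequality in $u$ and Lemma \ref{sparse}(i) give $\E e^{c\Sigma}\le C^S$. Also
\[
\|G\|_{[t_p,t_p+1]}\le C\Big(\|B\|_{[t_p,t_p+1]}+s\sum_i|\eta_{p,i}||\varphi_i|_\theta\Big).
\]
The last sums are independent in $p$, and by convexity their exponential moments are bounded by an absolute constant. So there is $C_*$, \emph{independent of $K$}, such that each of the inequalities
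\begin{equation}\label{sums}
\sum_{p<S}W(X_{t_p})\le C_*S,\qquad \sum_{p<S}W(X'_{t_p})\le C_*S,\qquad \sum_{p<S}\|G\|_{[t_p,t_p+1]}\le C_*S
\end{equation}
fails with probability at most $e^{-S}$. Here $X'$ is the solution started at $0$. We choose $K=6C_*$.

Given $\mathcal G$, the sequences $(X_{t_p})$ and $(X'_{t_p})$ are Markov chains with the same transition kernels. Couple them maximally at each step, keeping them together once they meet. The probability of each event in \eqref{sums} is unchanged. When all three hold, at least $S/2$ indices $p$ satisfy
\[
W(X_{t_p})+W(X'_{t_p})+\|G\|_{[t_p,t_p+1]}\le K.
\]
At each such index the chains meet with conditional probability at least $\delta$. Hence $\PP(X_T\ne X'_T)\le3e^{-S}+(1-\delta)^{S/2}$.

After time $T$ the flow depends only on $G$. Thus
\[
|\E[f(X_t)-f(X'_t)|\mathcal G]|\le2\|f\|_\infty\PP(X_T\neq X_T'|\mathcal G).
\]
Conditioning on $(X_0,Y_0)$ completes the proof.
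\end{proof}

\section{Identification of the output}\label{s5}

In this section $\lesssim$ denotes an inequality up to a factor $C_kL^{Ck}N^C$. The new constants $C_k$ come from Leibniz's rule and polynomial interpolation at order $O(k)$, so they are at most $(Ck)^{Ck}$ under $\mathbf{(A)}$. We often use that $2^{CL}e^{-cL^2}\le C\gamma^2$. We choose $L_0$ so that Lemma \ref{taylor} applies with $\tau=\gamma$, $K=L$ and $x\in Q_R$.

Let $P$ be the transition operator of $(X,Y)$ at time $\gamma$, and put
\[
Pu(x,y)=\E[u(\Phi_\gamma(x,B),Y_\gamma)\,|\,Y_0=y],\qquad\LL^\circ=\gamma^{-1}(P-1).
\]
For $u\in\mathcal V$ let $u^*=\sum_\xi|u_\xi|$. Elements of $\mathcal P$ have degree at most $L$. Using Gaussian hypercontractivity for the last bound, we have
\begin{equation}\label{star}
\|u(\cdot,y)\|_{\mathcal C^m}\le N^mu^*(y),\qquad\|u^*\|_2\le CN^{d/2}|u|,\qquad\|u^*\|_4\le CN^{d/2}2^L|u|.
\end{equation}

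\begin{lemma}\label{consist}
For $u\in\mathcal V$ and $m\le3k$,
\[
\Big\|\sup_{x\in Q_R}|\LL u-\LL^\circ u|\Big\|_2\lesssim\gamma^\kappa|u|,\qquad
\Big\|\sup_{x\in Q_R}|\nabla_x^m\LL u|\Big\|_2\lesssim4^LN^m|u|.
\]
\end{lemma}

\begin{proof}
The function $\gamma(\LL^\circ u-\LL u)$ is the conditional expectation, given $Y_0$, of the remainder in Lemma \ref{taylor} for $\phi=u(\cdot,Y_\gamma)$. On $\{\|B\|\le L\}$ this remainder is $\lesssim\gamma^{1+\kappa}u^*(Y_\gamma)$, uniformly on $Q_R$. The complement has probability at most $Ce^{-cL^2}$, and on it the remainder is $\lesssim(1+\|B\|)^ru^*(Y_\gamma)$. H\"older's inequality and \eqref{star} give the first bound.

The second follows from Leibniz's rule, \eqref{star}, $\|B^I_{0,\gamma}\|_4\le C$ and $\gamma^{-1}\le2^L$.
\end{proof}

\subsection{The residual controls the error}

\begin{prop}\label{post}
For every $(u,g)\in\mathcal V\times\mathcal P$,
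\[
\Big|\nu_0(f)-\int g\,d\mathcal N\Big|\lesssim\mathcal E:=J(u,g)^{1/2}+\gamma^\kappa\|f\|_{\mathcal C^{3k}}.
\]
\end{prop}

\begin{proof}
Let $m=3k$. Cover $Q_R$ by cubes carrying $m$ grid points in each direction. On each cube, tensor Lagrange interpolation reproduces Taylor polynomials of degree less than $m$, and has norm at most $C^m$. Thus, for smooth $F$,
\[
\sup_{Q_R}|F|\le C^m\max_{Q_R\cap N^{-2}\Z^d}|F|+(Cm)^{Cm}N^{-2m}\sup_{Q_R}|\nabla^mF|.
\]
Apply this to $F=f+\LL u(\cdot,y)-g(y)$. We have $4^LN^{-m}=2^{-L}\le\gamma^\kappa$ and $\gamma^\kappa|u|\le\mathcal E$. So Lemma \ref{consist} shows that $\mathcal R=f+\LL^\circ u-g$ satisfies
\[
\Big\|\sup_{x\in Q_R}|\mathcal R|\Big\|_2\lesssim\mathcal E.
\]
Moreover $\|g\|_2\le J(u,g)^{1/2}+\|f\|_\infty+\|\LL u(0,\cdot)\|_2$. Together with \eqref{star}, this gives the crude bound $\|\sup_{x\in\R^d}|\mathcal R|\,\|_2\lesssim2^{CL}\mathcal E$.

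Let $X$ start at $0$. The law of $Y_t$ is $\mathcal N$, and $\PP(X_t\notin Q_R)\le Ce^{-cL^2}$ by \eqref{tail}. By the Cauchy--Schwarz inequality, $\E|\mathcal R(X_t,Y_t)|\lesssim\mathcal E$ uniformly in $t$. By the Markov property,
\[
\E\mathcal R(X_t,Y_t)=\E f(X_t)-\int g\,d\mathcal N+\gamma^{-1}\big(\E u(X_{t+\gamma},Y_{t+\gamma})-\E u(X_t,Y_t)\big).
\]
Average over $t=0,\gamma,\dots,(p-1)\gamma$ and let $p\to\infty$. The last term telescopes and vanishes in the limit, since $\E|u(X_t,Y_t)|\le\|u^*\|_2$. The first term tends to $\nu_0(f)$ by Proposition \ref{inv}.
\end{proof}

\subsection{Construction of a small residual}

\begin{prop}\label{small}
$\min J^{1/2}\lesssim\gamma^\kappa\|f\|_{\mathcal C^{6k}}$.
\end{prop}

\begin{proof}
Normalize $\|f\|_{\mathcal C^{6k}}=1$. Take $T\le CL^C$ from Proposition \ref{forget} with $S=R$, and round it up to a multiple of $\gamma$. Set
\[
U=\gamma\sum_{0\le p<T/\gamma}v_{p\gamma}.
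\]
Since $Pv_t=v_{t+\gamma}$ and $v_0=f$, we have $f+\LL^\circ U=v_T$.

Let $\chi$ be a cutoff equal to $1$ on $Q_{2R}$ and supported in $Q_{3R}$. Let $U_\xi(y)$ be the Fourier coefficients of $\chi U(\cdot,y)$ on $Q_{\pi R}$. Define $(u,g)\in\mathcal V\times\mathcal P$ by
\[
u_\xi=\Pi U_\xi\quad(|\xi|_\infty\le N),\qquad g=\Pi v_T(0,\cdot).
\]
Then $|u|\le T\lesssim1$. Proposition \ref{reg} gives $\|U_\xi\|_2\lesssim|\xi|^{-3k}$ and $\|(1-\Pi)U_\xi\|_2\lesssim\gamma^2$. Since $N^{d-3k}\le2^{-2L}\le\gamma^2$, summing over $\xi$ yields
\[
\Big\|\sup_{x\in Q_{2R}}|u-U|\Big\|_2\lesssim\gamma^2.
\]
For $x\in Q_R$, the point $\Phi_\gamma(x,B)$ lies in $Q_{2R}$ unless $\|B\|>L$. On that event we use $|U|\le T$ and \eqref{star}. It follows that $\|\LL^\circ(u-U)(x,\cdot)\|_2\lesssim\gamma$.

At a grid point $x$, write
\[
f+\LL u-g=(\LL-\LL^\circ)u+\LL^\circ(u-U)+\big(v_T(x,\cdot)-v_T(0,\cdot)\big)+(1-\Pi)v_T(0,\cdot).
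\]
The first two terms have $L^2$ norms $\lesssim\gamma^\kappa$, by Lemma \ref{consist} and the last estimate. The third is bounded by $2$, so by Proposition \ref{forget} its $L^2$ norm is at most $Ce^{-cL^4}$. The fourth has norm $\lesssim\gamma^2$ by Proposition \ref{reg}(ii). Finally, the number of grid points is $(2RN^2+1)^d\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{errf} and \eqref{errp}]
The first bound follows from Propositions \ref{post} and \ref{small}. For the second, let $\varrho^{\mathrm{per}}$ be the $2\pi R$-periodization of $\varrho$. By \eqref{tail},
\[
\|\varrho-\mathbf 1_{Q_{\pi R}}\varrho^{\mathrm{per}}\|_{L^1}\le2\nu_0(Q_{\pi R}^c)\le Ce^{-cL^2}.
\]
The Fourier coefficients of $\varrho^{\mathrm{per}}$ are $(2\pi R)^{-d}\nu_0(e^{-\ii\xi\cdot(\cdot)/R})$. By \eqref{fourier} in the appendix, with $m=2k$, the frequencies $|\xi|_\infty>N'$ contribute $\lesssim(N')^{-k}\le\gamma^{\kappa/12}$ to the $L^1$ error. By \eqref{errf}, the other frequencies contribute $\lesssim(N')^{6k}\gamma^\kappa\lesssim\gamma^{\kappa/2}$.
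\end{proof}

\section{Cost of the procedure}\label{s6}

It remains to prove the last assertion of Theorem \ref{precise}.

\smallskip\noindent\textit{Step 1: The number of unknowns.}
At most $q(2n+1+2p)$ indices $a$ have weight $1+j+|i|\mathbf 1_{|i|>n}$ equal to $p$. Hence, for every $t>0$,
\[
\log\#\mathcal A\le tL-q\sum_{p\ge1}(2n+1+2p)\log(1-e^{-tp})\le tL+C\Big(\frac nt+\frac1{t^2}\Big).
\]
The choice $t=\sqrt{n/L}+L^{-1/3}$ gives $\log\#\mathcal A\le C(\sqrt{nL}+L^{2/3})$. Since $\log N\le\sqrt{nL}$, it suffices to assemble and solve \eqref{J} at a cost polynomial in $\#\mathcal A$, $N$ and $L$. Solving is done by Gaussian elimination. Assembling requires the inner products between the functions $\HH_\alpha$ and $P_I\HH_\alpha$, for $\alpha\in\mathcal A$.

\smallskip\noindent\textit{Step 2: Reduction to moments of bounded degree.}
Let $(B',Y')$ be obtained by resampling $\W$ on $\{s>0\}$. Then
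\begin{align*}
\langle P_I\HH_\alpha,P_{I'}\HH_\beta\rangle&=\E[B^I_{0,\gamma}(B')^{I'}_{0,\gamma}\,\HH_\alpha(Y_\gamma)\HH_\beta(Y'_\gamma)],\\
\langle P_I\HH_\alpha,\HH_\beta\rangle&=\E[B^I_{0,\gamma}\,\HH_\alpha(Y_\gamma)\HH_\beta(Y_0)].
\end{align*}
Both have the form $\E[F\,\HH_\alpha(\zeta)\HH_\beta(\zeta')]$, with $F$ in the sum of the Wiener chaoses of order at most $2r$. In terms of Wick powers, $\sqrt{\alpha!}\,\HH_\alpha(\zeta)={:}\zeta^\alpha{:}$, and Wick's theorem gives
\[
{:}\zeta^\alpha{:}\ {:}\zeta'^\beta{:}=\sum_{\alpha'\le\alpha,\ \beta'\le\beta}\binom\alpha{\alpha'}\binom\beta{\beta'}D_{\alpha-\alpha',\beta-\beta'}\ {:}\zeta^{\alpha'}\zeta'^{\beta'}{:},
\]
where $D_{\alpha,\beta}=\E[{:}\zeta^\alpha{:}\ {:}\zeta'^\beta{:}]$. These numbers satisfy
\[
D_{0,\beta}=\mathbf 1_{\beta=0},\qquad D_{\alpha+1_a,\beta}=\sum_{a'}\beta_{a'}\,\E[\zeta_a\zeta'_{a'}]\,D_{\alpha,\beta-1_{a'}}.
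\]
The recursion stays in $\mathcal A\times\mathcal A$ and costs $L^C(\#\mathcal A)^2$.

Only the terms with $|\alpha'|+|\beta'|\le2r$ are correlated with $F$, and only $O(L^2)$ indices $a$ occur. We are left with $L^C$ numbers, which do not depend on $b$, $\sigma$ or $f$. They are the covariances of the coordinates of $(\zeta,\zeta')$, and the expectations of $F$ times a product of at most $2r$ coordinates.

\smallskip\noindent\textit{Step 3: Computation of these moments.}
We show that they can be computed to $L^3$ binary digits in $L^C$ operations. The polynomials $p_j$ are obtained from the explicit moments of $\mu$ on $[1,2]$. Every covariance between values of $B$, $B'$, $Y$, $Y'$ is a combination of a bounded number of values of the functions
\begin{equation}\label{basic}
t^{2H},\qquad\int e^{-\lambda t}\lambda^{-1}e_{ij}\,d\mu,\qquad\int e^{-\lambda t}e_{ij}e_{ij'}\,d\mu .
\end{equation}
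After rescaling to $[1,2]$, these integrals are evaluated by the geometrically convergent Taylor expansion used in Lemma \ref{modes}. If $H>1/2$, then $F$ is a product of Gaussian variables, and Wick's formula finishes the computation.

If $H<1/2$, replace $B$ by $\delta^{-1}\int_t^{t+\delta}B_u\,du$, and do the same for $B'$. This changes the iterated integrals by $O(\delta^c)$ in every $L^p$ \cite{FR}. Take $\delta=2^{-CL^3}$. By Wick's formula, each moment becomes a bounded number of integrals over polytopes of dimension at most $6$. Each integrand is $\delta^{-O(1)}$ times a product of functions from \eqref{basic}, evaluated at absolute values of affine forms.

These functions are holomorphic for $\mathrm{Re}\,t>0$, and they are bounded and H\"older continuous on bounded sets, with constants at most $2^{CL}$. Using dyadic intervals, they can be replaced to the required accuracy by piecewise polynomials with $L^C$ pieces of degree $L^C$. The breakpoints cut the polytope into $L^C$ cells, on which the integration is exact and costs $L^C$.

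Finally, the matrix of the normal equations and its inverse have norms at most $2^{CL}$. This follows from the penalty in \eqref{J} and from $\|\LL u(x,\cdot)\|_2\le2^{CL}|u|$ on $Q_R$. The recursion of Step 2 has depth at most $L$. So errors in the moments are amplified by at most $2^{CL^2}$, and $L^3$ digits are enough for $L\ge L_0$. This completes the proof of Theorem \ref{precise}. \qed

\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{inv}.}
We use only Sections \ref{s3} and \ref{s4}. Let $X$ start at $0$. For every $s$, the variable $X_s$ is admissible for the noise shifted by $s$, and
\[
\E f(X_{s+t})-\E f(X_t)=\E[v_t(X_s,Y_s)-v_t(0,Y_s)].
\]
By Proposition \ref{forget} and \eqref{tail}, this tends to $0$ as $t\to\infty$, uniformly in $s$ and in $\|f\|_\infty\le1$. So the law of $X_t$ has a limit $\nu_0$ in total variation. By Proposition \ref{forget} again, the limit is the same for every admissible initial condition.

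The existence of a smooth density follows from the estimate
\begin{equation}\label{fourier}
\Big|\int e^{\ii\xi\cdot x}\,\nu_0(dx)\Big|\le C_m|\xi|^{-m},\qquad\xi\ne0,\ m\ge1,
\end{equation}
which we now prove. Take $\Lambda$ large and $\tau=(c/\Lambda)^{1/\theta}$. Condition on $(X_t,Y_t)=(x,y)$, and use Steps 1 and 2 of Subsection \ref{s32} with $T=1$, $e=0$ and $h=0$. By \eqref{tail} and the Gaussian tails of $|M(Y_t)|_\theta$, the condition $\Lambda\ge\Lambda_0$ fails with probability at most $Ce^{-c\sqrt\Lambda}$.

After localization, the derivative of $X_{t+\tau}$ in $(\eta_1,\dots,\eta_d)$ has a bounded inverse. Let $A_i$ be the $i$-th column of this inverse, where $|\xi_i|=|\xi|_\infty$. Then
\[
A_i\cdot\nabla_\eta e^{\ii\xi\cdot X_{t+\tau}}=\ii\xi_i\,e^{\ii\xi\cdot X_{t+\tau}}.
\]
Integrating by parts $m$ times as in Step 2, we get
\[
|\E e^{\ii\xi\cdot X_{t+\tau}}|\le C_m(\Lambda^C/|\xi|)^m+Ce^{-c\sqrt\Lambda}.
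\]
Let $t\to\infty$ and choose $\Lambda^C=|\xi|^{1/2}$. Replacing $m$ by $2m$ gives \eqref{fourier} for large $|\xi|$. For bounded $\xi$ the estimate is trivial. \qed

\end{document}
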